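\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Existence and Limits of a CPT Invariant\\
Quantum Field Theory on Elliptic de Sitter Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when observers in elliptic de Sitter space $dS_d/\mathbb{Z}_2$, $d\ge2$, can share a positive, CPT invariant Hadamard state. For a massive scalar field, such a state exists on all causal diamonds of radius $\theta$ if and only if $\theta\le\pi/4$. Comoving observers of lifetime $2T$ share one if and only if $T$ is finite, and the least energy it requires is of order $e^{dT}$. The lifetime criterion also holds for quasi-free states of the Dirac field in every dimension. The usual antipodally symmetrized Green function violates positivity in every open region. So does every nonconstant analytic scalar two-point function continued from $\mathbb{RP}^d$, whatever the interaction.
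\end{abstract}

\section{Introduction}

Schr\"odinger proposed that antipodal points of de Sitter space describe one event \cite{Sch}. Combined with CPT, the proposal gives a concrete form of observer complementarity \cite{PSV}. It is also a basic example of a gauged spacetime inversion \cite{HNu}. Chang and Li \cite{CL} took steps towards a quantum field theory on this elliptic space. They showed that it is spin for $d=3$ mod $4$, solved the field equations, and exhibited CPT invariance for a scalar field whose Green function is a sum over images. They did not examine whether this Green function gives positive probabilities.

Positivity is the main difficulty, because the quotient has no time orientation. Kay showed that no global field algebra has the usual local commutators \cite{Kay}. Friedman and Higuchi \cite{FH} therefore assigned an algebra and a state to each region of an atlas, and required agreement on overlaps. They found that a generic local state cannot be extended in this way. They obtained consistent states when the regions are so small that the union of any two is time orientable. They also conjectured that no state with reasonable short distance behaviour survives on maximal regions. Later work \cite{HN,HaN} translates states between observers by a weaker rule, under which they may disagree. Recently Dulac and Wei \cite{DW} proposed that the path integral on $\mathbb{RP}^d$ defines a density matrix for proper subregions of a static patch. The corresponding operator for the whole patch is known to have negative eigenvalues \cite{HN,DW}.

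In this paper we settle the existence problem for the scalar field on the two natural atlases of causal diamonds. On the de Sitter invariant atlas, every Hadamard state is excluded as soon as the radius exceeds $\pi/4$, which is half the radius of the horizon (Theorem \ref{threshold}). This goes beyond the conjecture of \cite{FH}, and neither symmetry nor Gaussianity of the state is assumed. For comoving observers of finite lifetime $2T$ we construct states on diamonds arbitrarily close to the static patch, far beyond the size allowed in \cite{FH} (Theorem \ref{scalar}). Their energy is of order $e^{dT}$, and this order is optimal (Theorem \ref{energy}). The existence result extends to Dirac fields, with no restriction on $d$ (Theorem \ref{spinor}). Two of the obstructions do not depend on the model. Eternal observers are excluded in any theory with a nontrivial scaling limit (Theorem \ref{eternal}). Analytic correlators on $\mathbb{RP}^d$ are positive in no region (Theorem \ref{green}), which applies to the proposals of \cite{PSV,CL,DW}.

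Several ideas are taken from earlier work. The overlap rule of \cite{FH} is a partial transposition, and Verch and Werner \cite{VW} showed that the Reeh--Schlieder property makes partial transposes nonpositive. Sanders \cite{San} constructed Hadamard states that are separable across a gap $\ep$. In four-dimensional Minkowski space his upper bound on the energy density is of order $\ep^{-8}$ for small $\ep$; here we obtain the optimal order $\ep^{-d}$. Our lower bound uses Fewster's method for energy inequalities \cite{Few}. The propagation of positivity by analyticity goes back to Glaser \cite{Gla}.

Sec.~2 defines states on the quotient, and Sec.~3 studies the overlaps of diamonds. In Sec.~4 we construct states of scalar and spinor fields. Sec.~5 derives the obstructions and the lower bound on the energy. Sec.~6 contains conclusions and remarks. A lemma on positive definite functions is proved in the Appendix.

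\section{Elliptic identification}

We take $dS_d$ to be the hyperboloid $X\cdot X=1$ in $\mathbb{R}^{1,d}$, with
\begin{equation}
X=(\sinh\tau,\ n\cosh\tau),\quad n\in S^{d-1},\qquad Z(x,y)=X\cdot Y .
\end{equation}
The antipode of $x=(\tau,n)$ is $\bar x=(-\tau,-n)$. A star denotes complex conjugation. We always work on the cover $dS_d$, with its fixed time orientation.

Let $\phi$ be a real field with $(\Box-m^2)\phi=0$, $m>0$, and $[\phi(x),\phi(y)]=iE(x,y)$. Fix a sign $s=\pm1$ and put $\bar f(x)=sf(\bar x)$. Since $E(\bar x,\bar y)=-E(x,y)$, the rule
\begin{equation}
\Theta\,\phi(f)=\phi(\bar f^{\,*})
\end{equation}
defines an antilinear automorphism with $\Theta^2=1$. Following \cite{PSV,CL}, we call it CPT. A complex field with $\Phi(\bar x)=\Phi(x)^\dagger$ is a pair of real fields with opposite signs $s$.

For a future unit timelike vector $u$, the sphere $\Sigma_u=\{u\cdot X=0\}$ is a Cauchy surface. A \emph{diamond} $D$ of radius $\theta\le\pi/2$ is the domain of dependence of an open cap of angular radius $\theta$ in some $\Sigma_u$. For $\theta=\pi/2$ it is a static patch. The diamonds $D$ and $\bar D$ are spacelike separated. They represent one region of the quotient with its two time orientations. We use two atlases.
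\begin{itemize}
\item $\cD_\theta$ consists of all diamonds of radius $\theta$. It is de Sitter invariant.
\item $\cC_T$, $0<T\le\infty$, consists of the causal diamonds of the worldlines $n={\rm const}$, $|\tau|<T$. It covers the slab $|\tau|<T$. Its diamonds are based on $\Sigma=\{\tau=0\}$ and have radius
\begin{equation}\label{eps}
\theta=\pi/2-\ep,\qquad \sin\ep=1/\cosh T .
\end{equation}
\end{itemize}

A \emph{state on an atlas} is a family of positive normalized functionals $\omega_D$, one on the algebra of each diamond, which obeys the overlap rule of \cite[Eq.~(3.9)]{FH}:
\begin{equation}\label{overlap}
\omega_{D'}(ab)=\omega_D\big(a\,\Theta(b)^\dagger\big)
\end{equation}
for observables $a$ localized in $D\cap D'$ and $b$ localized in $\bar D\cap D'$. Thus two observers agree on every measurement that both can make. The case $D'=\bar D$ says that the state is CPT invariant. The definition applies to any theory with an operation $\Theta$.

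For the scalar field, write the two-point distribution of $\omega_D$ as $W_D=\mu_D+\frac i2E$, with $\mu_D$ real and symmetric. Splitting test functions between the two parts of the overlap, we obtain from (\ref{overlap})
\begin{equation}\label{overlap2}
\mu_D(f,g)=\mu_{D'}(f',g')\quad\text{if}\quad f+\bar f=f'+\bar f',\ \ g+\bar g=g'+\bar g' .
\end{equation}
For quasi-free states this is equivalent to (\ref{overlap}), since powers of real smeared fields span the algebra.

The Euclidean vacuum \cite{All} is $\Theta$ invariant. Its two-point function $W_0=\mu_0+\frac i2E$ is a boundary value of
\begin{equation}
G_0(Z)=\frac{\Gamma(h_+)\Gamma(h_-)}{(4\pi)^{d/2}\Gamma(d/2)}\;{}_2F_1\Big(h_+,h_-;\frac d2;\frac{1+Z}2\Big),
\end{equation}
where $h_++h_-=d-1$ and $h_+h_-=m^2$. A state is \emph{Hadamard} if every $\mu_D-\mu_0$ is smooth. Its energy density relative to the Euclidean vacuum is
\begin{equation}
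\rho=\tfrac12\Big[\big(\partial_\tau\partial_{\tau'}+\cosh^{-2}\tau\,\nabla_n\cdot\nabla_{n'}+m^2\big)(\mu_D-\mu_0)\Big]_{x'=x}.
\end{equation}
For $T>1$ we measure the energy of a state on $\cC_T$ by the largest spatial mean of $\rho$ near $\Sigma$,
\begin{equation}
\cE=\max_{|\tau|\le1}\ \frac1{{\rm Vol}(S^{d-1})}\int\rho(\tau,n)\,dn .
\end{equation}
Below, $C$ and $c$ denote positive constants independent of $T$ and of the state.

\section{Geometrical properties}

In conformal time, $\tan\eta=\sinh\tau$, a diamond based on $\Sigma$ has the form $|\eta|+\dist(n,n_0)<\theta$, and
\begin{equation}
Z=\frac{\cos\dist(n,n')-\sin\eta\sin\eta'}{\cos\eta\cos\eta'} .
\end{equation}
Suppose that $\theta\le\pi/4$. Any two points of the diamond satisfy
$\cos\dist(n,n')>\sin(|\eta|+|\eta'|)\ge|\sin\eta\sin\eta'|$, so $Z>0$. By invariance this holds in every diamond of $\cD_\theta$. Since $Z(x,\bar y)=-Z(x,y)$, a diamond $D'$ cannot meet both $D$ and $\bar D$. One of $a,b$ in (\ref{overlap}) is then a number, and any $\Theta$ invariant state on $dS_d$ gives a state on $\cD_\theta$. This is the construction of \cite{FH}.

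For larger diamonds, both parts of the overlap can be present. We need three consequences of (\ref{overlap}) in this case.

First, let $\omega$ be a $\Theta$ invariant state on $dS_d$ with no correlations between $D$ and $\bar D$, for every $D$ in the atlas. The pair $a,b$ in (\ref{overlap}) lies in $D,\bar D$, and the pair $a,\Theta(b)^\dagger$ lies in $D',\bar D'$. Both sides therefore equal $\omega(a)\omega(b)$. Thus we have a sufficient condition.

\begin{lemma}\label{product}
A $\Theta$ invariant state on $dS_d$ that factorizes on each pair $D,\bar D$ of an atlas restricts to a state on that atlas.
\end{lemma}

Second, let $O$ be a Hermitian local observable with $\Theta O(x)=\pm O(\bar x)$, and let $W$ be its two-point function in $\omega_{D'}$. Take $f$ supported in $D\cap D'$ and $g$ supported in $\bar D\cap D'$. The operator $Y=O(f)+\Theta(O(g))^\dagger$ is localized in $D$. Expanding $\omega_D(Y^\dagger Y)\ge0$ by means of (\ref{overlap}) gives the necessary condition
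\begin{equation}\label{Q}
Q(f,g):=W(f^*,f)+W(g,g^*)+2\,{\rm Re}\,W(f^*,g)\ \ge\ 0 .
\end{equation}
It differs from ordinary positivity in the order of the arguments in the second term.

Third, the local scalar two-point functions glue together. Consider a Hadamard state on $\cD_\theta$ or $\cC_T$ with $\theta>\pi/4$. Define $\mu(x,y)$ to be $\mu_D(x,y)$ on $D\times D$ and $s\mu_D(x,\bar y)$ on $D\times\bar D$. By (\ref{overlap2}) these definitions agree on overlaps. They give a symmetric bisolution on an open set $\mathcal O\subset dS_d\times dS_d$.

Let $\Sigma_u$ be a sphere that carries diamonds of the atlas. For $x,y\in\Sigma_u$, either $y$ or $\bar y$ is within distance $\pi/2<2\theta$ of $x$. Hence $\Sigma_u\times\Sigma_u\subset\mathcal O$. By compactness $\mathcal O$ contains $\mathcal S\times\mathcal S$ for a slab $\mathcal S=\{|u\cdot X|<\delta\}$. The Cauchy problem extends $\mu$ uniquely from $\mathcal S\times\mathcal S$ to a global bisolution $\mu^u$. It satisfies $\mu^u(x,\bar y)=s\mu^u(x,y)$, and it equals $\mu_D$ on each diamond based on $\Sigma_u$. In the case of $\cD_\theta$, we have $\Sigma_{u'}\subset\mathcal S$ for $u'$ near $u$, and so $\mu^{u'}=\mu^u$. The set of all $u$ is connected, so $\mu^u$ does not depend on $u$. We denote it by $\mu$ again.

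Now introduce the sum over images
\begin{equation}
\mu_s(x,y)=\mu_0(x,y)+s\,\mu_0(x,\bar y).
\end{equation}
Its second term is smooth on $D\times D$, because $D$ and $\bar D$ are spacelike separated. So $\mu-\mu_s$ is smooth on $D\times D$, and by antipodal symmetry on $D\times\bar D$. It therefore has smooth Cauchy data. We conclude:

\begin{lemma}\label{glue}
For a Hadamard state on $\cD_\theta$ or $\cC_T$ with $\theta>\pi/4$, there is one smooth bisolution $N$ on $dS_d\times dS_d$ such that $\mu_D=\mu_s+N$ on every diamond of the atlas.
\end{lemma}

\section{Global coordinates and construction of states}

By Lemma \ref{product}, a state on $\cC_T$ is obtained from any $\Theta$ invariant state whose correlations on $\Sigma$ vanish at distances of $2\ep$ and more. A state on $\cC_T$ restricts to one for each smaller $T$, so we may assume that $\ep$ is small.

\subsection{Operators of finite range}

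Call a function \emph{band-limited} if its Fourier transform is supported in $[-1,1]$. Let $\Lambda^2$ be a nonnegative operator of Laplace type on the sphere. If $a$ is even and band-limited, then $a(\ep\Lambda)$ is a superposition of the operators $\cos t\Lambda$ with $|t|\le\ep$. By finite propagation speed it has \emph{range} $\ep$: its kernel vanishes for $\dist(n,n')>\ep$.

Fix an even band-limited Schwartz function $\zeta\ge0$ with $\zeta\ge1$ on $[-1,1]$. If $a$ is even, bounded and rapidly decreasing, then
\begin{equation}\label{major}
q_a(\xi)=\sum_{j\in\mathbb Z}\Big(\sup_{|\xi'-j|\le1}|a(\xi')|\Big)\,\zeta(\xi-j)
\end{equation}
is an even band-limited Schwartz function, and $|a|\le q_a\le C_\zeta\sup|a|$.

Next let $a$ be a real even symbol, that is, $|a^{(k)}(\xi)|\le C_k(1+|\xi|)^{p-k}$ for some $p$ and all $k$. Away from the origin its Fourier transform is smooth and rapidly decreasing with all derivatives. A cutoff therefore gives $a=a_1+a_2$, with $a_1$ band-limited and $a_2$ Schwartz, both real and even. The band-limited function $a^\sharp=a_1+q_{a_2}$ then satisfies
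\begin{equation}\label{sharp}
0\le a^\sharp(\xi)-a(\xi)\le C_k'(1+|\xi|)^{-k}\quad\text{for all }k .
\end{equation}
The constants $C'_k$ depend only on $p$ and the symbol bounds of $a$.

\subsection{Scalar field}

Let $\Lambda=(-\Delta+(d-2)^2/4)^{1/2}$ on $S^{d-1}$, with eigenvalues $\lambda=l+(d-2)/2$. Consider quasi-free states whose Cauchy data $\phi$ and $\pi=\partial_\tau\phi$ have covariances $A(\Lambda)$ and $B(\Lambda)$, with no symmetrized $\phi\pi$ correlation. They are $\Theta$ invariant for both signs $s$. Positivity means $A>0$ and $AB\ge1/4$.

The Euclidean vacuum has $A_0=1/(2\Omega)$ and $B_0=\Omega/2$. Here $\Omega$ is the logarithmic derivative, at the equator of $S^d$, of the regular Euclidean mode
$\sin^l\vartheta\;{}_2F_1(l+h_+,l+h_-;l+\frac d2;\sin^2\frac\vartheta2)$.
Gauss's formula for ${}_2F_1$ at $1/2$ gives
\begin{equation}
\Omega(\lambda)=2\prod_\pm\frac{\Gamma\big(\frac{l+h_\pm+1}2\big)}{\Gamma\big(\frac{l+h_\pm}2\big)}>0 .
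\end{equation}
By Stirling's formula in a sector and Cauchy's estimates, $\Omega(\lambda)/\lambda\to1$ and $|\Omega^{(k)}(\lambda)|\le C_k\lambda^{1-k}$ for large real $\lambda$.

Choose a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\begin{equation}
v(\xi)=\chi(\xi)+\big(1-\chi(\xi)\big)\,\ep\,\Omega(|\xi|/\ep).
\end{equation}
Both $v$ and $1/v$ are positive symbols, with bounds independent of $\ep$. We define
\begin{equation}\label{AB}
A=\frac\ep2\,(1/v)^\sharp(\ep\Lambda),\qquad B=\frac1{2\ep}\,v^\sharp(\ep\Lambda).
\end{equation}
By (\ref{sharp}), $A>0$ and $AB\ge1/4$, so (\ref{AB}) is a state on $dS_d$. Both operators have range $\ep$, so Lemma \ref{product} applies.

For $\ep\lambda\ge2$ we have $v(\ep\lambda)=\ep\Omega(\lambda)$. For $\ep\lambda\le2$ we have $A\le C\ep$ and $B\le C/\ep$. Together with (\ref{sharp}) this gives, for every $k$,
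\begin{equation}\label{diff}
|A-A_0|\le\frac{C_k}{(1+l)(1+\ep l)^k},\qquad |B-B_0|\le\frac{C_k}{\ep\,(1+\ep l)^k}.
\end{equation}
The differences are smoothing operators, so the state is Hadamard.

The energy density is a sum over harmonics of the classical energies of the modes with data $(1,0)$ and $(0,1)$, weighted by $A-A_0$ and $B-B_0$. A mode $u(\tau)$ has energy $e=\frac12[\dot u^2+(\kappa+m^2)u^2]$, where $\kappa=l(l+d-2)/\cosh^2\tau$. The field equation gives $\dot e=-\tanh\tau\,[(d-1)\dot u^2+\kappa u^2]$, so $e(\tau)\le e(0)$. The multiplicity of $l$ is at most $C(1+l)^{d-2}$. Hence, for $k>d$,
\begin{equation}
|\rho|\le C\sum_l(1+l)^{d-2}\,\frac{1+l+\ep^{-1}}{(1+\ep l)^k}\le C\ep^{-d}.
\end{equation}
In view of (\ref{eps}), we have proved the following.

\begin{theorem}\label{scalar}
For $d\ge2$, $m>0$, $s=\pm1$ and every finite $T$, the scalar field has a rotation invariant quasi-free Hadamard state on $\cC_T$. For $T>1$ it can be chosen with $\cE\le Ce^{dT}$.
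\end{theorem}

\subsection{Spinor field}

Let $\gamma_1,\dots,\gamma_d$ be Hermitian Euclidean Dirac matrices of size $2^{\lfloor d/2\rfloor}$. In the ambient trivialization of spinors on the sphere \cite{Tra}, and after a rescaling by $\cosh^{(d-1)/2}\tau$, the Dirac equation is
\begin{gather}
i\partial_\tau\psi=\big(K/\cosh\tau+m\beta\big)\psi,\qquad \beta=\gamma\cdot n,\label{dirac}\\
K=\frac{d-1}2-\sum_{i<j}\gamma_i\gamma_j(n_i\partial_j-n_j\partial_i).\nonumber
\end{gather}
Here $K$ is the Dirac operator of the sphere, and $K\beta=-\beta K$. The reflection $(R\psi)(n)=\psi(-n)$ commutes with $K$ and anticommutes with $\beta$. Therefore $U=i\beta R$ obeys
\begin{equation}
U^\dagger=U,\qquad U^2=1,\qquad UK=-KU,\qquad U\beta=-\beta U .
\end{equation}
So $\psi(\tau)\mapsto U\psi(-\tau)$ is an involution on solutions that covers the antipodal map, and Dirac spinors descend to the quotient for every $d$. This does not conflict with \cite{CL}: the phase in $U$ allows a twist by a flat $U(1)$ bundle. Spinor structures on projective spaces are classical \cite{DT}; our concern is the existence of states.

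The smeared Cauchy data satisfy $\{\psi(f),\psi(g)^\dagger\}=\langle f,g\rangle$. The CPT operation is the antilinear automorphism $\Theta\psi(f)=\psi(Uf)^\dagger$, and observables are the even elements. A gauge invariant quasi-free state is given by
\begin{equation}
\omega\big(\psi(f)\psi(g)^\dagger\big)=\tfrac12\langle f,(1+S)g\rangle,\qquad -1\le S\le1 .
\end{equation}
It is $\Theta$ invariant if $USU=-S$.

Start from the operator $S_0$ of the Euclidean vacuum, which is Hadamard and pseudodifferential of order zero. Since $\Theta$ preserves the Hadamard condition, we may replace $S_0$ by $\frac12(S_0-US_0U)$ and assume $US_0U=-S_0$. Multiply its kernel by $\chi(4\dist(n,n')/\ep)$. The result $S_1$ is Hermitian, has range $\ep/2$ and anticommutes with $U$. The difference $S_1-S_0$ is smoothing.

It remains to restore positivity. Let $\Pi_l$ be the spectral projections of $|K|$, with eigenvalues $\lambda_l$. The sequence $e_l=\sum_{l'}\|\Pi_l(S_1-S_0)\Pi_{l'}\|$ decreases rapidly, and the Schur test gives
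\begin{equation}
\pm S_1\le\sum_l(1+e_l)\Pi_l .
\end{equation}
Fix a positive integer $k\ge C_\zeta\sup e_l$ and put $\delta=\ep/(2k)$. By (\ref{major}) there is an even band-limited Schwartz function $q$ with $0\le q\le k$ and $q(\delta\lambda_l)\ge e_l$. Define
\begin{equation}
b=\big(1-q(\delta|K|)/k\big)^k,\qquad S=b\,S_1b .
\end{equation}
The eigenvalues of $b$ satisfy $b_l^2(1+e_l)\le e^{-2e_l}(1+e_l)\le1$, so $-1\le S\le1$. The operator $b$ commutes with $U$ and has range $\ep/2$, and $1-b$ is smoothing. Hence $S$ is a $\Theta$ invariant Hadamard state of range $3\ep/2$. Correlations of odd operators across the gap vanish, so no phase convention for them is needed. Lemma \ref{product} now gives:

\begin{theorem}\label{spinor}
For every $d\ge2$, every real mass and every finite $T$, the Dirac field has a quasi-free Hadamard state on $\cC_T$.
\end{theorem}

\section{Positivity and CPT invariance}

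\subsection{Invariant Green functions}

An invariant two-point function of a scalar operator on $\mathbb{RP}^d$ is a function $G(Z)$ with $G(-Z)=\pm G(Z)$. We make the usual analyticity assumption: $G$ is holomorphic outside the real cuts $|Z|\ge1$, and near them it is locally bounded by an inverse power of the distance. No field equation is assumed.

In static coordinates $X=(r\sinh t,r\cosh t,\xi)$, with $r=(1-|\xi|^2)^{1/2}$, the Lorentzian two-point function is
\begin{equation}\label{W}
W=G\big(rr'\cosh(t-t'-i0)+\xi\cdot\xi'\big).
\end{equation}
It is a distribution in time that depends smoothly on $\xi,\xi'$. Suppose that $W(f^*,f)\ge0$ for all $f$ supported in some nonempty open set. By invariance we may assume that this set contains the point $t=\xi=0$. Let $f$ approach a function of $t$ times $\delta(\xi)$ or $\partial_1\delta(\xi)$. We find that
\begin{equation}
F_0(t)=G(\cosh t),\qquad F_1(t)=G'(\cosh t)
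\end{equation}
have boundary values that are positive definite on a small interval around $t=0$.

Both functions are holomorphic for $-\pi<{\rm Im}\,t<0$. Lemma \ref{pd} in the Appendix shows that such a function vanishes identically if it vanishes at $t=-i\pi/2$, that is, at $Z=0$. If $G$ is odd, then $G(0)=0$ and so $G\equiv0$. If $G$ is even, then $G'(0)=0$ and so $G'\equiv0$. We conclude:

\begin{theorem}\label{green}
If $G$ is even or odd, analytic as above and not constant, then the two-point function (\ref{W}) violates positivity in every nonempty open region.
\end{theorem}

For the free field, $W_s=\mu_s+\frac i2E$ comes from $G_0(Z)+sG_0(-Z)$, which is singular at $Z=1$ and hence not constant. Thus the sum over images used in \cite{PSV,CL} is not the two-point function of a state in any region. A positive density matrix on a cap gives a positive two-point function in its diamond. So the operator proposed in \cite{DW} is not positive for any cap, in any theory that contains a scalar operator satisfying the hypotheses of Theorem \ref{green}.

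\subsection{Diamonds of fixed radius}

Suppose that there is a Hadamard state on $\cD_\theta$ with $\theta>\pi/4$. Fix a diamond $D$ and a complex test function $f$ supported in it. For $g\in SO_0(1,d)$, the function $f_g=f\circ g^{-1}$ is supported in $gD\in\cD_\theta$. By Lemma \ref{glue} and the invariance of $W_s$,
\begin{equation}\label{boost}
0\le W_{gD}(f_g^*,f_g)=W_s(f^*,f)+N(f_g^*,f_g).
\end{equation}

Let $\mathcal H$ be the Hilbert space of test functions modulo the field equation, completed in the norm $\mu_0(f^*,f)^{1/2}$. Since $\Omega$ is comparable to $1+l$, Cauchy data identify $\mathcal H$ with $H^{-1/2}\oplus H^{1/2}$ on the sphere. The form $N$ has smooth Cauchy data, so it is compact on $\mathcal H$.

The group acts unitarily on $\mathcal H$. An invariant vector would define a constant solution of the field equation, and so it vanishes because $m>0$. The Howe--Moore theorem \cite{HM} states that, for a connected noncompact simple Lie group with finite centre, the matrix coefficients of a unitary representation without invariant vectors vanish at infinity. Therefore $f_g\to0$ weakly as $g\to\infty$, and $N(f_g^*,f_g)\to0$.

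It follows from (\ref{boost}) that $W_s$ is positive on $D$, which contradicts Theorem \ref{green}. For $\theta\le\pi/4$, the Euclidean vacuum gives a state by Sec.~3. Thus we obtain the exact threshold.

\begin{theorem}\label{threshold}
Let $d\ge2$, $m>0$ and $s=\pm1$. The scalar field has a Hadamard state on $\cD_\theta$ if and only if $\theta\le\pi/4$.
\end{theorem}

The Hadamard condition cannot be dropped. For $\theta<\pi/2$, the data of $f$ are recovered from those of $f+\bar f$ by a smooth cutoff, which is bounded on $H^{\pm1/2}$. Hence $\mu_0\le C_\theta\mu_s$ on $D$. The $\alpha$-vacua $e^{2\alpha}\mu_s$ of \cite{CL} are therefore states on $\cD_\theta$ for large $\alpha$, but they have the wrong short distance singularity.

\subsection{Eternal observers}

We first work in Minkowski space, with coordinates $(\tau,z,y)$. Let $w$ be a nonconstant, translation invariant, positive two-point function with spectrum in the forward cone. Write $\|a\|_w^2=w(a^*,a)$. The expression (\ref{Q}) for $w$ is
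\begin{equation}
Q_w(a,b)=\|a+b\|_w^2+\|b^*\|_w^2-\|b\|_w^2 .
\end{equation}
There is a test function $b$, supported in the wedge $z<-|\tau|$, with $\|b\|_w>\|b^*\|_w$. Otherwise $w(x-x')=w(x'-x)$ for $x,x'$ in the wedge. These differences fill all of spacetime, so the spectrum would be $\{0\}$ and $w$ would be constant. By the Reeh--Schlieder theorem, test functions $a$ supported in $z>|\tau|$ are dense in the seminorm $\|\cdot\|_w$. Taking $a$ close to $-b$, we get compactly supported functions in the two wedges with
\begin{equation}\label{witness}
Q_w(a,b)<0 .
\end{equation}

Return to $\cC_T$. Fix an equator of $\Sigma$ and a point $p$ on it. Let $z$ be the signed distance from the equator, and let $y$ be normal coordinates on the equator at $p$. The two diamonds centred at the poles are
\begin{equation}\label{wedges}
D=\{z>\ep+|\eta|\},\qquad \bar D=\{z<-\ep-|\eta|\},
\end{equation}
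and $|\eta|\le|\tau|$. Let $D'$ be the diamond centred at $p$.

We say that $O$ has \emph{scaling limit} $w$ at $p$ if its two-point function, tested with $a(\cdot/\delta)$ and $b(\cdot/\delta)$ and multiplied by a positive factor depending on $\delta$, tends to $w(a,b)$ as $\delta\to0$ \cite{FrH}. For $T=\infty$ we have $\ep=0$. The rescaled functions then lie in $D\cap D'$ and $\bar D\cap D'$ for all small $\delta$. So (\ref{Q}) implies $Q_w(a,b)\ge0$, contrary to (\ref{witness}).

In a Hadamard state, $\partial_\tau\phi$ has the scaling limit of the massless Minkowski vacuum. The same is true of the point-split charge density in a quasi-free Hadamard state of the Dirac field. Neither limit is constant. We have shown:

\begin{theorem}\label{eternal}
In any theory, no state on $\cC_\infty$ gives a Hermitian local observable with $\Theta O(x)=\pm O(\bar x)$ a nonconstant Wightman scaling limit at a point of $\Sigma$. In particular, Hadamard states of the scalar field, and quasi-free Hadamard states of the Dirac field, exist on $\cC_T$ if and only if $T<\infty$.
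\end{theorem}

This proves the conjecture of \cite[Sec.~III\,B]{FH} for elliptic de Sitter space, along the lines suggested there. The proof uses only one static patch and one small region across its boundary.

\subsection{Energy of the scalar field}

We now make the last argument quantitative. Consider a Hadamard state on $\cC_T$ with $\ep$ small. Averaging $N$ of Lemma \ref{glue} over $O(d)$ preserves positivity, (\ref{overlap2}) and $\cE$. We may therefore assume that $\rho$ depends only on $\tau$. For an operator $Y$ linear in the field and localized in $D'$, put $\|Y\|^2=\omega_{D'}(Y^\dagger Y)$. Let $\|Y\|_0$ be the same quantity in the Euclidean vacuum.

Take $O=\partial_\tau\phi$, smeared with the measure $d\tau\,dn$, and choose $a,b$ as in (\ref{witness}). The limit $w$ is homogeneous, so after a fixed dilation we may assume that their supports lie in $z>1+|\tau|$ and $z<-1-|\tau|$. Put $a_\ep=\ep^{-d/2}a(\cdot/\ep)$, and define $b_\ep$ in the same way. By (\ref{wedges}) and (\ref{Q}), $Q(a_\ep,b_\ep)\ge0$. In the Euclidean vacuum the same expression tends to $Q_w(a,b)<0$.

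Let $f_1,f_2$ be the real and imaginary parts of $a_\ep+b_\ep$, and put $Y_j=O(f_j)$. Then $Q$ equals $\|Y_1\|^2+\|Y_2\|^2$ plus commutator terms, which do not depend on the state. Hence, for small $\ep$,
\begin{equation}\label{excess}
\sum_{j=1,2}\big(\|Y_j\|^2-\|Y_j\|_0^2\big)\ge c,\qquad \|Y_j\|_0\le C .
\end{equation}

To compare this excess with the energy, let $L$ be a large number to be fixed below. Put $r=L\ep$ and $g_\nu(\tau)=\chi(\tau/r)e^{i\nu\tau}$. Take $L$ so large that $\chi(\tau/r)=1$ on the supports of the $f_j$, and $\ep$ so small that $r\le1/2$. Along a worldline $n={\rm const}$ near $p$, let $\phi_\alpha$ run over $m\phi$ and the derivatives of $\phi$ in a parallel orthonormal frame. Define
\begin{equation}
I=\sum_\alpha\int_0^\infty\frac{d\nu}{2\pi}\,\|\phi_\alpha(g_\nu)\|^2 ,
\end{equation}
and let $I_0$ be its vacuum value. The kernel $\mu_{D'}-\mu_0$ is smooth and symmetric, so Parseval's formula gives, as in \cite{Few},
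\begin{equation}\label{parseval}
I=I_0+\int\chi(\tau/r)^2\rho(\tau)\,d\tau\le I_0+4r\cE_+,\qquad \cE_+=\max(\cE,0).
\end{equation}

The sum of the vacuum correlators of the $\phi_\alpha$ is stationary along the worldline. It equals
\begin{equation}
(m^2-\partial_t^2)\,G_0(\cosh t)+(d-1)\,G_0'(\cosh t)=\int e^{-i\nu t}\,d\sigma(\nu)
\end{equation}
for a positive measure $\sigma$. At $t=-iu$, $0<u\le1$, the left side is $O(u^{-d})$. It follows that $\sigma((-\infty,\nu])\le C\nu^d$ for $\nu\ge1$. Since $\hat\chi$ decreases rapidly,
\begin{equation}\label{I0}
I_0=\frac r{2\pi}\int d\sigma(\nu)\int_{r\nu}^\infty|\hat\chi(k)|^2\,dk\le Cr^{1-d}.
\end{equation}

Let $\hat f_j(\nu,n)=\int f_j\,e^{-i\nu\tau}d\tau$. Since $f_j$ is real, we can write $Y_j=P+P^\dagger$, where
\begin{equation}
P=\int dn\int_0^\infty\frac{d\nu}{2\pi}\,\hat f_j(\nu,n)\,(\partial_\tau\phi)(g_\nu;n).
\end{equation}
The triangle inequality in $n$ and the Schwarz inequality in $\nu$ give
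\begin{equation}\label{P}
\|P\|\le I^{1/2}\int dn\,\Big(\int f_j^2\,d\tau\Big)^{1/2}\le C\ep^{(d-1)/2}I^{1/2}.
\end{equation}
The same bound holds for $\|P\|_0$, with $I_0$ in place of $I$. The commutator $[P,P^\dagger]$ is a number, so $\|P^\dagger\|^2\le\|P\|^2+\|P^\dagger\|_0^2$. Also $\|P^\dagger\|_0\le\|Y_j\|_0+\|P\|_0$. With (\ref{parseval}), (\ref{I0}) and (\ref{P}) we obtain
\begin{equation}
\|Y_j\|-\|Y_j\|_0\le2\|P\|+\|P\|_0\le C\big(L\,\ep^d\,\cE_++L^{1-d}\big)^{1/2},
\end{equation}
where $C$ does not depend on $L$.

By (\ref{excess}), the left side is at least some $c>0$ for one value of $j$. Since $d\ge2$, we can fix $L$ so that $C^2L^{1-d}\le c^2/2$. Then $\ep^d\cE_+\ge c^2/(2C^2L)$ for all small $\ep$. Together with Theorem \ref{scalar}, this gives the optimal order.

\begin{theorem}\label{energy}
There are positive constants $c$, $C$, $T_0$, depending only on $d$ and $m$, such that for $T\ge T_0$
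\begin{equation}
c\,e^{dT}\le\inf\cE\le C\,e^{dT}.
\end{equation}
The infimum is over all Hadamard states of the scalar field on $\cC_T$.
\end{theorem}

\section{Conclusions and remarks}

We have found when a positive CPT invariant theory exists on elliptic de Sitter space. The dimension plays no role; the size of the diamonds and the lifetime of the observers do. A scalar field has Hadamard states on all diamonds of radius $\theta$ exactly for $\theta\le\pi/4$. Scalar and Dirac fields have them for comoving observers of any finite lifetime. For the scalar field, the least energy needed is of order $e^{dT}$. The sum over images, which is the usual candidate for the vacuum, is nowhere positive.

Some questions remain. For the Dirac field we have proved the lifetime criterion, but not the threshold $\pi/4$ or the energy law. For interacting theories we have obstructions but no construction. The results on states concern the overlap rule (\ref{overlap}), and do not exclude the weaker rule of \cite{HN,HaN}.

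Our last remark is heuristic. With gravity included, the background can be trusted only while $G_N\cE\ll1$ in de Sitter units. Theorem \ref{energy} then suggests that observers can share a semiclassical state only up to $T\approx d^{-1}\log S_{dS}$, where $S_{dS}\sim1/G_N$ is the horizon entropy. This time is of the order of the scrambling time.

\appendix
\section{Positive definite functions}

We use two classical theorems. By Krein's theorem \cite{Kre}, a continuous positive definite function on an interval $(-\delta,\delta)$ agrees there with the Fourier transform of a finite positive measure. By Landau's theorem \cite[Ch.~II, \S5]{Wid}, the Laplace transform of a positive measure on a half line is singular at the real point on its abscissa of convergence.

\begin{lemma}\label{pd}
Let $F$ be holomorphic for $-\pi<{\rm Im}\,t<0$. Suppose that it has a distributional boundary value on $(-\delta,\delta)$ which is positive definite there. Then $|F(t-iu)|\le F(-iu)$ for all real $t$ and $0<u<\pi$. In particular, $F(-i\pi/2)=0$ implies $F\equiv0$.
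\end{lemma}

\noindent\emph{Proof.} Convolve $F$ along the real direction with $h*\tilde h$, where $h$ is a real mollifier of small support and $\tilde h(t)=h(-t)$. The hypotheses are preserved on a smaller interval, and the conclusion passes to the limit as the support shrinks. So we may assume that $F$ is continuous up to the interval.

By Krein's theorem, $F(t)=\int e^{-i\nu t}d\sigma(\nu)$ on the interval, with $\sigma\ge0$ finite. Let $F_+$ and $F_-$ be the contributions of $\nu\ge0$ and $\nu<0$. They are holomorphic in the lower and upper half planes respectively, and continuous up to the real axis. On the interval, $F_-=F-F_+$. By Morera's theorem, $F_-$ continues holomorphically through the interval into the strip.

Thus $\int_{\nu<0}e^{|\nu|u}d\sigma$, which converges for $u\le0$, continues analytically along the real axis up to $u=\pi$. By Landau's theorem it converges for all $u<\pi$. The identity theorem now gives $F(t-iu)=\int e^{-i\nu t}e^{-\nu u}d\sigma(\nu)$ throughout the strip, and the inequality follows. \hfill$\square$

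\end{document}
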